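\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,thm-restate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\F}{\mathcal{F}}

\title{Burr's Conjecture on Oriented Trees:\\An Almost Linear Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $q(s)$ be the least integer such that every oriented graph with chromatic number at least $q(s)$ contains every oriented tree on $s$ vertices. Burr conjectured in 1980 that $q(s)=2s-2$, and proved that $q(s)\leq (s-1)^2$. The upper bound was recently lowered to $\mathcal{O}(s^{3/2})$ by Bessy, Gon\c{c}alves and Reinald, and then to $\mathcal{O}(s\log s)$ by Fan, Lu and Chen. We show that
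\[
q(s)\leq s\cdot 2^{\mathcal{O}(\log^* s)},
\]
where $\log^*$ is the iterated logarithm. Thus $q(s)/s$ grows more slowly than every fixed iterate of the logarithm. We also show that chromatic number $\mathcal{O}(s+\lambda\log^4 s)$ suffices for a tree whose longest directed path has length $\lambda$. This proves Burr's conjecture up to a constant factor for all trees with $\lambda\leq s/\log^4 s$. Along the way, we reduce the problem of finding a linear bound for all oriented trees to a question about directed paths alone.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Graphs in this paper are finite and have no loops or parallel edges. An \emph{oriented graph} is obtained from an undirected graph by giving each edge one direction, and an \emph{oriented tree} or \emph{oriented path} is obtained in this way from a tree or a path. The \emph{chromatic number} $\chi(G)$ of an oriented graph $G$ is that of its underlying undirected graph. We say that $G$ \emph{contains} $T$ if some subgraph of $G$, not necessarily induced, is isomorphic to $T$. Deleting one edge from each directed cycle of length two does not change the chromatic number, so our theorems on trees also hold for arbitrary directed graphs.

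The \emph{length} of a path is its number of edges. An oriented path is \emph{directed} if all its edges point the same way. The maximal directed subpaths of an oriented path are its \emph{blocks}, and a vertex shared by two blocks is a \emph{turn}. A \emph{rooted path} is an oriented path with one end chosen as its root. We always read a rooted path starting from the root. An edge of a rooted path is \emph{forward} if it points away from the root, and \emph{backward} otherwise.

A set $X$ of vertices is \emph{acyclic} if the subgraph it induces has no directed cycle. An independent set $K\subseteq X$ is a \emph{kernel} of $X$ if each vertex of $X\setminus K$ has an out-neighbour in $K$. It is an \emph{antikernel} of $X$ if each vertex of $X\setminus K$ has an in-neighbour in $K$. Every acyclic set has both~\cite{vNM}. Logarithms are to base $2$, and $\log^* s$ is the number of times the logarithm must be applied to $s$ to obtain a number that is at most $1$.

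\section{Preliminaries}

\subsection{Burr's conjecture}

An undirected graph $G$ contains every tree on $\chi(G)$ vertices, since it has a subgraph of minimum degree at least $\chi(G)-1$. Once the edges are oriented, degrees no longer give this information: a graph can have large minimum degree and no directed path of length two. Chromatic number is still enough. By the Gallai--Hasse--Roy--Vitaver theorem, an oriented graph $G$ contains a directed path on $\chi(G)$ vertices. Let $q(s)$ be the least integer such that every oriented graph $G$ with $\chi(G)\geq q(s)$ contains all oriented trees on $s$ vertices. Burr~\cite{Burr} proved that $q(s)\leq (s-1)^2$ and proposed the following.

\begin{conjecture}[Burr~\cite{Burr}]\label{conj:burr}
For every $s\geq 2$, $q(s)=2s-2$.
\end{conjecture}

A regular tournament on $2s-3$ vertices has no vertex of out-degree $s-1$, so $q(s)\geq 2s-2$. The restriction of Conjecture~\ref{conj:burr} to tournaments is Sumner's conjecture, which K\"uhn, Mycroft and Osthus~\cite{KMO} proved for large $s$. We refer to Stein~\cite{Stein} for a survey.

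Addario-Berry, Havet, Linhares Sales, Reed and Thomass\'e~\cite{Addario} showed that $q(s)\leq s^2/2-s/2+1$. They also gave linear bounds for antidirected trees, which are the trees with no directed path of length two, and for acyclic host graphs. Basavaraju, Chandran, Francis and Murali~\cite{BCFM} developed induced versions of these results in their study of the oriented variant of the Gy\'arf\'as--Sumner conjecture. Their bound is quadratic for oriented graphs with no $4$-cycle. It is close to linear for graphs of large girth in which every vertex set has a kernel and an antikernel. For general oriented graphs, Bessy, Gon\c{c}alves and Reinald~\cite{BGR} proved that $q(s)=\mathcal{O}(s^{3/2})$. The best bound in the literature is the following.

\begin{theorem}[Fan, Lu and Chen~\cite{FLC}]
$q(s)\leq 31\log(s!)=\mathcal{O}(s\log s)$.
\end{theorem}

Their proof adds one leaf at a time. For each leaf it sets aside a set of chromatic number $\mathcal{O}(\log s)$ that supplies a neighbour to each remaining vertex in need of one. As they point out, random tournaments show that the logarithmic cost of such a set cannot be lowered. Lu and Chen~\cite{LuChen} later obtained a linear bound for the fractional chromatic number of an oriented graph that omits a given oriented tree.

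\subsection{Our results}

We replace the factor $\log s$ by a function of the iterated logarithm.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
There is a constant $C$ such that $q(s)\leq s\cdot 2^{C\log^* s}$ for every $s\geq 2$.
\end{restatable}

The extra factor disappears unless the tree has a directed path that is almost as long as the tree is large.

\begin{restatable}{theorem}{linearthm}\label{thm:linear}
There is a constant $C$ with the following property. Let $T$ be an oriented tree on $s\geq 2$ vertices whose longest directed path has length $\lambda$. Then every oriented graph $G$ with $\chi(G)\geq C(s+\lambda\log^4 s)$ contains $T$.
\end{restatable}

\begin{remark}
Theorem~\ref{thm:linear} gives a linear bound whenever $\lambda\leq s/\log^4 s$, with no restriction on the degrees, diameter or number of leaves of $T$. The antidirected trees of~\cite{Addario} are the case $\lambda=1$.
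\end{remark}

\begin{remark}
If the girth of $G$ is larger than $s$, then every copy of an $s$-vertex tree in $G$ is induced. In this range of the girth, Theorem~\ref{thm:main} gives an almost linear bound for the induced problem of~\cite{BCFM} with no assumption about kernels.
\end{remark}

The factor $2^{C\log^* s}$ has a single source, namely the following robust form of the Gallai--Hasse--Roy--Vitaver theorem.

\begin{restatable}{theorem}{robustthm}\label{thm:robust}
There is a constant $C$ such that for every $n\geq 2$, every oriented graph $G$ with $\chi(G)> n\cdot 2^{C\log^* n}$ has a vertex $v$ with the following property: after the deletion of any set of at most $n$ other vertices, there is still a directed path of length $n$ starting at $v$.
\end{restatable}

\begin{remark}
We do not prove Conjecture~\ref{conj:burr}, nor a linear bound for all trees. However, inequality~\eqref{eq:reduction} below shows that a linear bound in Theorem~\ref{thm:robust} would imply $q(s)=\mathcal{O}(s)$.
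\end{remark}

We outline the proof of Theorem~\ref{thm:main}. At the cost of $\mathcal{O}(s)$ colors, we reduce to the case where the tree has $\mathcal{O}(\log s)$ leaves and the host graph is a union of $\mathcal{O}(\log s)$ acyclic sets (Section~\ref{sec:reduction}). The tree is then a union of a few paths, and we cut these into two kinds of pieces.

For a piece that turns often, a neighbour in either direction is useful. This allows all the acyclic sets to share one palette, each lagging slightly behind the previous one (Section~\ref{sec:turns}). For a directed piece, we use two fixed point arguments. One treats the vertices of small out-degree. The other treats the vertices whose out-degree is about to become small, which happens to each vertex only once. Together they reduce the problem at scale $n$ to the same problem at scale $\log n$ (Section~\ref{sec:directed}).

Several ingredients come from earlier work. Lemma~\ref{lem:layers} is due to Fan, Lu and Chen~\cite{FLC}. So is the plan, followed in Lemma~\ref{lem:bounded}, of rounding a Brouwer fixed point layer by layer with the local lemma. Removing kernels and antikernels in turn goes back to~\cite{Addario}, and Lemma~\ref{lem:peel} is essentially the parity-coloring of~\cite{BCFM}. Lemma~\ref{lem:run} is a variant of the directed path partition of Bessy, Gon\c{c}alves and Reinald~\cite{BGR}. Our way of counting skipped steps is similar to an argument in~\cite{LuChen}.

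\subsection{Notation}

For $X\subseteq V(G)$, we write $G[X]$ for the subgraph induced by $X$, $G-X$ for $G[V(G)\setminus X]$, and $\chi(X)$ for $\chi(G[X])$. The set of out-neighbours of $v$ is $N^+(v)$. A \emph{$(+)$-neighbour} is an out-neighbour and a \emph{$(-)$-neighbour} is an in-neighbour. For a real number $t$, let $\cl{t}=\min\{1,\max\{0,t\}\}$. When all the numbers involved lie in $[0,1]$, we take an empty minimum to be $1$ and an empty maximum to be $0$.

If $Q$ is a rooted path, we say that a vertex $v$ \emph{carries $Q$ over $Y$} if $G$ has a copy of $Q$ whose root is $v$ and whose other vertices all lie in $Y$. For rooted paths $Q_1$ and $Q_2$, the \emph{concatenation} $Q_1Q_2$ is obtained by identifying the last vertex of $Q_1$ with the root of $Q_2$.

If every out-degree in $G[X]$ is at most $t$, then every subgraph of $G[X]$ has average degree at most $2t$, and so $\chi(X)\leq 2t+1$. We use this fact without further mention. We also use Brouwer's theorem, that every continuous map from a closed cube to itself has a fixed point, and the local lemma in the following form.

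\begin{lemma}[Erd\H{o}s and Lov\'asz~\cite{EL}]\label{lem:lll}
Consider finitely many events, each determined by some members of a family of independent random variables. Suppose that each event has probability at most $p$ and shares variables with fewer than $D$ other events. If $epD\leq 1$, then with positive probability none of the events occurs.
\end{lemma}

\section{Directed paths}\label{sec:directed}

\begin{definition}[Robust vertex]
Let $a,b\geq 1$ be integers and let $X\subseteq V(G)$. A vertex $v$ of $G$ is \emph{$(a,b)$-robust in $X$} if for every set $F$ of at most $b$ vertices other than $v$, there is a directed path of length $a$ that starts at $v$ and has all its other vertices in $X\setminus F$. Let $\rho(a,b)$ be the largest chromatic number of an oriented graph $G$ in which no vertex is $(a,b)$-robust in $V(G)$. We write $\rho(n)=\rho(n,n)$.
\end{definition}

Robustness is preserved when $X$ is enlarged or when $a$ or $b$ is decreased. In particular, $\rho$ is non-decreasing in both arguments. If no vertex of $X$ is $(a,b)$-robust in $X$, then $\chi(X)\leq\rho(a,b)$. The next proposition shows that $\rho$ is finite.

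\begin{proposition}\label{prop:trivial}
$\rho(a,b)\leq a(2a+2b-1)$.
\end{proposition}

\begin{proof}
Let $R_0=V(G)$, and let $R_{j+1}$ consist of the vertices of $R_j$ with at least $a+b$ out-neighbours in $R_j$. Then $\chi(R_j\setminus R_{j+1})\leq 2a+2b-1$. If $\chi(G)>a(2a+2b-1)$, then $R_a$ is non-empty. From any vertex of $R_a$ we can greedily build a directed path through $R_{a-1},\ldots,R_0$ that avoids any $b$ other given vertices.
\end{proof}

\subsection{Graphs of bounded out-degree}

We include the short proof of the following lemma.

\begin{lemma}[Fan, Lu and Chen~\cite{FLC}]\label{lem:layers}
Let $\Delta\geq 2$ be an integer, and suppose that all out-degrees in $G$ are less than $\Delta$. Then $V(G)$ can be partitioned into layers $V_0,V_1,\ldots$ such that all in-degrees in each $G[V_j]$ are less than $\Delta^2$, and every edge with its tail in $V_j$ has its head in a layer $V_i$ with $i\geq j-1$.
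\end{lemma}

\begin{proof}
Let $w(v)$ be the sum of $\Delta^{-\ell}$ over all directed walks ending at $v$, where $\ell\geq 0$ is the length of the walk. The sum converges, since $G$ has at most $|V(G)|(\Delta-1)^\ell$ walks of length $\ell$. We have $w(v)=1+\frac{1}{\Delta}\sum_{(u,v)\in E(G)}w(u)$. Both assertions follow from this identity for $V_j=\{v\colon\Delta^j\leq w(v)<\Delta^{j+1}\}$.
\end{proof}

\begin{lemma}\label{lem:bounded}
Let $\Delta\geq 2$, $b\geq 3\log\Delta+3$ and $1\leq a\leq b$ be integers. If all out-degrees in $G$ are less than $\Delta$, then there is a set $S$ with $\chi(S)\leq 2\rho(a,2b)+100b$ such that every vertex outside $S$ is $(a,b)$-robust in $S$.
\end{lemma}

\begin{proof}
Take the layers given by Lemma~\ref{lem:layers}, and let $W$ be the union of the layers of one parity. It suffices to find $S\subseteq W$ with $\chi(S)\leq\rho(a,2b)+50b$ such that every vertex of $W\setminus S$ is $(a,b)$-robust in $S$. From now on we work in $G[W]$. In this graph, every edge between two different layers is directed towards the higher one.

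We shall give each $v\in W$ a number $x_v\in[0,3]$, and choose a set $Z$ with
\[
\{v\colon 0<x_v\leq 2\}\subseteq Z\subseteq\{v\colon 0<x_v<3\}.
\]
Writing $Y=\{v\colon x_v\leq 1\}$ and $S=Y\cup Z$, we shall ensure the following.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item No vertex of $Y$ is $(a,2b)$-robust in $Y$.
\item Every vertex of $Z$ has fewer than $25b$ out-neighbours in $Z\setminus Y$.
\item Every vertex $v$ with $x_v>0$ is $(a,2b)$-robust in $S$ or has more than $2b$ out-neighbours in $Z$.
\end{enumerate}

These properties suffice. By (i) and (ii), $\chi(S)\leq\rho(a,2b)+50b$. Let $v\in W\setminus S$, and let $F$ be a set of at most $b$ other vertices. We grow a directed path from $v$ that avoids $F$ and whose last vertex $u$ satisfies $x_u>0$. As long as the path has length less than $a$, the set $F$ together with the vertices of the path other than $u$ has fewer than $2b$ elements. By (iii), we can either complete the path inside $S$ or extend it by a vertex of $Z$. Hence $v$ is $(a,b)$-robust in $S$.

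We make our choices one layer at a time, starting with the highest. Let $M$ be the current layer, and let $Y'$ and $Z'$ be the parts of $Y$ and $Z$ in the higher layers. Put $\varphi(t)=\min\{t,1,3-t\}$. For $x\in[0,3]^M$ and $v\in M$, define
\begin{align*}
r_v(x)&=\max\Big\{\min_{u\in X}\,\cl{2-x_u}\colon X\subseteq M,\ v\text{ is $(a,2b)$-robust in }Y'\cup X\Big\},\\
m_v(x)&=|N^+(v)\cap Z'|+\sum_{u\in N^+(v)\cap M}\varphi(x_u).
\end{align*}
These functions are continuous. By Brouwer's theorem, there is $x\in[0,3]^M$ such that
\[
x_v=3\max\Big\{r_v(x),\ \Big\langle\frac{m_v(x)}{6b}-1\Big\rangle\Big\}\qquad\text{for all }v\in M.
\]
Fix this $x$, and write $r_v$ and $m_v$ for the resulting values.

If $x_v<3$, then $r_v<1$ and $m_v<12b$. The first inequality shows that $v$ is not $(a,2b)$-robust in $Y'\cup\{u\in M\colon x_u\leq 1\}$. A directed path starting at $v$ never enters a lower layer, so (i) holds for the vertices of $M$ whatever we choose later. If $x_v>0$, then $r_v>0$ or $m_v>6b$. When $r_v>0$, the vertex $v$ is $(a,2b)$-robust in $Y'\cup\{u\in M\colon x_u<2\}$, which is a subset of $S$.

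It remains to decide which vertices $u\in M$ with $2<x_u<3$ belong to $Z$. Choose each of them independently with probability $\varphi(x_u)$. For $v\in M$, let $\xi_v$ be the number of out-neighbours of $v$ chosen in this way, and let $\mu_v\leq m_v$ be its expectation. We have $\mathbb{E}[2^{\xi_v}]\leq e^{\mu_v}$ and $\mathbb{E}[2^{-\xi_v}]\leq e^{-\mu_v/2}$. By Markov's inequality, the condition
\begin{equation}\label{eq:sample}
\mu_v/2-b\leq\xi_v\leq 2\mu_v+b
\end{equation}
fails with probability at most $2^{1-b}$. Its failure shares variables with fewer than $\Delta^3$ other such events, and $e\,2^{1-b}\Delta^3\leq 1$. By Lemma~\ref{lem:lll}, we can choose $Z\cap M$ so that \eqref{eq:sample} holds for all $v\in M$.

Now a vertex $v\in M$ has at least $m_v-\mu_v+\xi_v\geq m_v/2-b$ out-neighbours in $Z$. This is more than $2b$ when $m_v>6b$, which proves (iii). Since $\varphi=1$ on $[1,2]$, it has at most $m_v-\mu_v+\xi_v\leq 2m_v+b$ out-neighbours in $Z\setminus Y$. This is less than $25b$ when $x_v<3$, which proves (ii).
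\end{proof}

\subsection{Arbitrary oriented graphs}

A vertex of large out-degree needs no help to extend a path. The difficulty is that its out-degree may become small when we remove the set that helps the other vertices. The next lemma collects such vertices in a set $N$. Most of $N$ is not removed, so we do not pay for its chromatic number. In return, we must assume that few vertices of $N$ are forbidden.

\begin{lemma}\label{lem:window}
Let $K$ and $b$ be positive integers with $K\geq b\geq 2\log K+5$. Every oriented graph $G$ has vertex sets $S$ and $N$ with the following properties.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\chi(S)\leq 3\rho(4b)+206b$.
\item Every vertex of $N$ has at least $4K$ out-neighbours in $G$, but fewer than $4K$ out-neighbours outside $S$.
\item Let $v\notin S$, and let $F$ be a set of at most $K$ other vertices with $|F\cap(S\cup N)|\leq b$. Then $G-F$ has a directed path of length $b$ starting at $v$.
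\end{enumerate}
\end{lemma}

\begin{proof}
Let $O$ be the set of vertices of out-degree less than $4K$, and let $U=V(G)\setminus O$. Since $2b\geq 3\log(4K)+3$, Lemma~\ref{lem:bounded} applied to $G[O]$ gives a set $S_0\subseteq O$ with $\chi(S_0)\leq 2\rho(b,4b)+200b$ such that every vertex of $O'=O\setminus S_0$ is $(b,2b)$-robust in $S_0$.

For $x\in[0,2]^U$ and $v\in U$, define
\begin{align*}
r_v(x)&=\max\Big\{\min_{u\in X}\,\cl{2-x_u}\colon X\subseteq U,\ v\text{ is $(b,2b)$-robust in }X\Big\},\\
f_v(x)&=|N^+(v)\cap O'|+\sum_{u\in N^+(v)\cap U}\cl{x_u},\\
m_v(x)&=\sum_{u\in N^+(v)\cap U}\cl{x_u}\,\Big\langle 4-\frac{f_u(x)}{K}\Big\rangle .
\end{align*}
By Brouwer's theorem, we can fix $x\in[0,2]^U$ such that
\[
x_v=2\max\Big\{r_v,\ \Big\langle\frac{f_v}{K}-2\Big\rangle,\ \Big\langle\frac{m_v}{b}-2\Big\rangle\Big\}\qquad\text{for all }v\in U,
\]
where the functions are evaluated at $x$. Let
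\[
S=S_0\cup\{v\in U\colon x_v<2\},\qquad N=\{v\in U\colon f_v<4K\}.
\]

\noindent\textbf{Proof of (i).} If $x_v<2$, then $r_v<1$, $f_v<3K$ and $m_v<3b$. Hence no vertex of $Y=\{v\in U\colon x_v\leq 1\}$ is $(b,2b)$-robust in $Y$, and $\chi(Y)\leq\rho(b,2b)$. Let $Z=\{v\in U\colon 1<x_v<2\}$. Each out-neighbour of $v$ in $Z$ contributes exactly $1$ to $m_v$. So the out-degrees in $G[Z]$ are less than $3b$, and $\chi(Z)\leq 6b$. Adding the bounds for $S_0$, $Y$ and $Z$ gives (i).
\medskip

\noindent\textbf{Proof of (ii).} We have $N\subseteq U$, and each out-neighbour of $v$ outside $S$ contributes $1$ to $f_v$.
\medskip

\noindent\textbf{Proof of (iii).} Let $W=O'\cup\{u\in U\colon x_u>0\}$. This set contains every vertex outside $S$. A vertex $u\in W$ either lies in $O'$ or satisfies one of $r_u>0$, $f_u>2K$ and $m_u>2b$. Thus at least one of the following holds:
\begin{itemize}[itemsep=0pt]
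\item $u$ is $(b,2b)$-robust in $S$;
\item $u$ has more than $2K$ out-neighbours in $W$;
\item $u$ has more than $2b$ out-neighbours in $W\cap N$.
\end{itemize}
Grow a directed path from $v$ inside $W\setminus F$. Suppose that it has length less than $b$ and ends at $u$. Let $F'$ consist of $F$ and the vertices of the path other than $u$. Then $|F'|\leq 2K$ and $|F'\cap(S\cup N)|\leq 2b$. In the first case above we can complete the path, and in the other two we can extend it by a vertex of $W\setminus F'$.
\end{proof}

Property (ii) has the following consequence, since out-degrees cannot increase when vertices are deleted.

\begin{proposition}\label{prop:once}
Suppose that Lemma~\ref{lem:window} is applied several times with the same $K$, each time to an induced subgraph of the graph $G-S$ left by the previous application. Then the sets $N$ obtained are pairwise disjoint.
\end{proposition}

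\robustthm*

\begin{proof}
We have to show that $\rho(n)\leq n\cdot 2^{\mathcal{O}(\log^* n)}$. Let $n\geq 100$, and put
\[
K=2n,\qquad b=\lceil 2\log n\rceil+7,\qquad m=\lceil n/b\rceil+\lfloor 4n/b\rfloor\leq 6n/b.
\]
Let $G_0=G$. For $t=1,\ldots,m$, apply Lemma~\ref{lem:window} to $G_{t-1}$ to obtain $S_t$ and $N_t$, and let $G_t=G_{t-1}-S_t$. We claim that every vertex $v$ of $G_m$ is $(n,n)$-robust in $V(G)$.

Let $F$ be a set of at most $n$ other vertices. Starting with the path consisting of $v$ alone, we consider $t=m,m-1,\ldots,1$, and stop as soon as the path has length at least $n$. When we consider $t$, the path lies in $G_t$. Let $F_t$ consist of $F$ and all but the last vertex of the path, so $|F_t|\leq K$. If $|F_t\cap(S_t\cup N_t)|\leq b$, we use Lemma~\ref{lem:window}(iii) to extend the path by $b$ edges in $G_{t-1}-F_t$. Otherwise we skip $t$.

Suppose that the path never reaches length $n$. Then all the sets $F_t$ lie in one set of at most $2n$ vertices. Each vertex belongs to at most one $S_t$ and, by Proposition~\ref{prop:once}, to at most one $N_t$. So at most $\lfloor 4n/b\rfloor$ values of $t$ were skipped. The path was therefore extended at least $\lceil n/b\rceil$ times, which is a contradiction. This proves the claim.

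If $G$ has no $(n,n)$-robust vertex, then $G_m$ is empty, and so $\chi(G)\leq m(3\rho(4b)+206b)$. Hence
\[
\frac{\rho(n)}{n}\leq 72\,\frac{\rho(4b)}{4b}+1236,\qquad\text{where }4b\leq 8\log n+32<n.
\]
After $\log^* n+\mathcal{O}(1)$ applications of this inequality the argument is less than $100$, and Proposition~\ref{prop:trivial} bounds the remaining ratio by a constant.
\end{proof}

\section{Paths with many turns}\label{sec:turns}

We now consider host graphs that are unions of a few acyclic sets. A single acyclic set is easy to handle.

\begin{lemma}\label{lem:peel}
Let $X$ be an acyclic set and let $n\geq 0$. There is $S\subseteq X$ with $\chi(S)\leq 2n$ such that every vertex of $X\setminus S$ carries every rooted path of length at most $n$ over $S$.
\end{lemma}

\begin{proof}
For $j=1,\ldots,n$, remove a kernel of what remains of $X$, and then an antikernel of what remains after that. Let $S_j$ be the union of these two sets, and let $S=S_1\cup\cdots\cup S_n$. Every vertex of $X\setminus(S_1\cup\cdots\cup S_j)$ has both an out-neighbour and an in-neighbour in $S_j$. So a path rooted in $X\setminus S$ can be embedded greedily through $S_n,S_{n-1},\ldots$\,.
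\end{proof}

Applying this lemma separately to $d$ acyclic sets would multiply the number of colors by $d$. For paths that turn often enough, we show that the loss can be made additive.

\begin{definition}[Segment]\label{def:segment}
Fix positive integers $d$, $A$ and $L$ with $L\geq dA$. A \emph{$j$-segment} is a rooted path of length at most $L$ in which the subpath formed by the first $A$ edges (or all the edges, if there are fewer) has at least $j$ turns. Let $\F(t,j)$ be the family of concatenations of at most $t$ rooted paths, of which the first is a $j$-segment and the others are $2d$-segments. The path of length $0$ belongs to every $\F(t,j)$.
\end{definition}

Observe that $\F(t,j)\subseteq\F(t',j')$ whenever $t\leq t'$ and $j\geq j'$.

\begin{lemma}\label{lem:pipeline}
Let $d,A,L$ be as in Definition~\ref{def:segment}, and let $r\geq 1$. Suppose that $V(G)$ is partitioned into acyclic sets $X_1,\ldots,X_d$. Then there is a set $S$ with $\chi(S)\leq(6r+2d)L$ such that every vertex outside $S$ carries every path in $\F(r,2d)$ over $S$.
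\end{lemma}

\begin{proof}
We treat $X_1,\ldots,X_d$ in this order, each in $r$ steps numbered $t=0,\ldots,r-1$. Let $X_{i,0}=X_i$. In step $t$ for $X_i$ we remove two sets $C_{i,t}$ and $D_{i,t}$ from $X_{i,t}$, leaving a set $X_{i,t+1}$. We put $C_{i,t}=\emptyset$ for $t\geq r$. Let $S_{i,t}$ consist of all the vertices removed from $X_1,\ldots,X_{i-1}$, together with $X_i\setminus X_{i,t}$. We maintain the following property.
\begin{equation}\label{eq:invariant}
\text{Every vertex of $X_{i,t}$ carries every path in $\F(t,2i)$ over $S_{i,t}$.}
\end{equation}
This is trivial for $t=0$.

To perform step $t$ for $X_i$, let
\[
B=\bigcup_{i'<i}C_{i',\,t+i-i'}.
\]
Partition $X_{i,t}$ into sets $U$, $U^+$ and $U^-$ so that no vertex of $U$ has a neighbour in $B$, every vertex of $U^+$ has an out-neighbour in $B$, and every vertex of $U^-$ has an in-neighbour in $B$. Let $C_{i,t}$ be the set given by Lemma~\ref{lem:peel} for $U$ with $n=L$. Let $D_{i,t}$ be the union of the sets given by that lemma for $U^+$ and for $U^-$ with $n=A$. Then $\chi(C_{i,t})\leq 2L$ and $\chi(D_{i,t})\leq 4A$.

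We verify \eqref{eq:invariant} for $t+1$. Let $v\in X_{i,t+1}$, and let $Q\in\F(t+1,2i)$ have positive length.

Suppose first that $v\in U$. Write $Q=Q_1Q_2$, where $Q_1$ is the first segment. Then $Q_2\in\F(t,2d)\subseteq\F(t,2i)$. The vertex $v$ carries $Q_1$ over $C_{i,t}$. The last vertex of this copy lies in $X_{i,t}$, so it carries $Q_2$ over $S_{i,t}$. As $S_{i,t}$ is disjoint from $X_{i,t}$, the two copies together form a copy of $Q$.

Suppose next that $v\in U^+$. The first segment of $Q$ has a turn within its first $A$ edges, so one of these edges is forward. Let $g$ be the first forward edge, and write $Q=Q_1gQ_2$. The only turns of $Q$ on $Q_1g$ are among the two ends of $g$. Therefore $Q_2\in\F(t+1,2i-2)$.

The vertex $v$ carries $Q_1$ over $D_{i,t}\cap U^+$. The last vertex of this copy lies in $U^+$, so it has an out-neighbour $u\in C_{i',t'}$ with $i'<i$ and $t'=t+i-i'$. Since $t'\geq t+1$ and $2i'\leq 2i-2$, we have $Q_2\in\F(t',2i')$. By \eqref{eq:invariant}, $u$ carries $Q_2$ over $S_{i',t'}$. Both $u$ and this set consist of vertices removed from $X_1,\ldots,X_{i-1}$. They are thus disjoint from the copy of $Q_1$, and $v$ carries $Q$ over $S_{i,t+1}$. The case $v\in U^-$ is the same, with $g$ the first backward edge.

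Let $S$ be the set of all removed vertices. By \eqref{eq:invariant} with $t=r$, every vertex outside $S$ carries every path in $\F(r,2d)$ over $S$. By the choice of $U$, there is no edge between two different sets $C_{i,t}$ with the same value of $i+t$. These sets can therefore share $2L$ colors, and $i+t$ takes fewer than $d+r$ values. Giving each $D_{i,t}$ its own colors, we get
\[
\chi(S)\leq 2L(d+r)+4Adr\leq(6r+2d)L.\qedhere
\]
\end{proof}

\section{Oriented trees}

\subsection{Reduction to few leaves and few acyclic sets}\label{sec:reduction}

We first show that all the vertices of a graph can be made to carry a given rooted path at a linear cost, provided that two acyclic sets are left uncolored.

Let $P=p_0p_1\cdots p_\ell$ be an oriented path with $\ell\geq 1$, and let $P_i$ be its subpath $p_0\cdots p_i$, rooted at $p_i$. Let $\sigma_i\in\{+,-\}$ be the sign for which $p_{i-1}$ is a $\sigma_i$-neighbour of $p_i$. We repeatedly use the following rule.
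\begin{equation}\label{eq:rule}
\parbox{0.85\textwidth}{If $u$ carries $P_{i-1}$ over $Y$, $v\notin Y$, and $u$ is a $\sigma_i$-neighbour of $v$, then $v$ carries $P_i$ over $Y\cup\{u\}$.}
\end{equation}
A \emph{$(+)$-kernel} will mean a kernel, and a \emph{$(-)$-kernel} an antikernel.

\begin{lemma}\label{lem:run}
Let $0\leq e<f\leq\ell$, and suppose that $\sigma_{e+1}=\cdots=\sigma_f=\sigma$. Let $Y$ and $W$ be disjoint sets such that each vertex of $W$ carries one of $P_e,\ldots,P_f$ over $Y$. Then there are disjoint sets $Y',B\subseteq W$ such that:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\chi(Y')\leq f-e$ and $B$ is acyclic;
\item every vertex of $B$ carries both $P_{f-1}$ and $P_f$ over $Y\cup Y'$;
\item every vertex of $W\setminus(Y'\cup B)$ carries $P_f$ over $Y\cup Y'$ or has a $\sigma$-neighbour in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $Y'=B=\emptyset$ and perform steps $i=e+1,\ldots,f$. Throughout, ``carries'' means ``carries over the current set $Y\cup Y'$''. Before step $i$, the set $B$ is acyclic and its vertices carry $P_{i-1}$. Moreover, every vertex of $W\setminus(Y'\cup B)$ has a $\sigma$-neighbour in $B$ or carries one of $P_{i-1},\ldots,P_f$.

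In step $i$, first enlarge $B$ to a maximal acyclic set of vertices of $W\setminus Y'$ that carry $P_{i-1}$. A vertex that carries $P_{i-1}$ but is left out would create a directed cycle, so it has a $\sigma$-neighbour in $B$. Now move a $\sigma$-kernel of $B$ from $B$ to $Y'$. By \eqref{eq:rule}, every vertex of $W\setminus Y'$ with a $\sigma$-neighbour in this $\sigma$-kernel carries $P_i$. This includes all the vertices left in $B$, which also still carry $P_{i-1}$. So the required conditions hold before the next step, and after step $f$ they give (i)--(iii).
\end{proof}

\begin{lemma}\label{lem:twosets}
Let $P$ be a rooted path of length $\ell\geq 1$. Every oriented graph has a set $S$ over which every vertex outside $S$ carries $P$, and which is the union of two acyclic sets and a set of chromatic number at most $2\ell$.
\end{lemma}

\begin{proof}
Label $P$ as above, with root $p_\ell$. We first prove the following for $e=0$ and for each $e$ such that $p_e$ is a turn.

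\begin{quote}
There are disjoint sets $Y$ and $X$ such that $\chi(Y)\leq 2e$ and $X$ is acyclic. Every vertex of $X$ carries both $P_{e-1}$ and $P_e$ over $Y$. Every vertex outside $Y\cup X$ carries $P_e$ over $Y$ or has a neighbour in $X$.
\end{quote}

For $e=0$, take $Y=X=\emptyset$. Suppose that the statement holds for $e$, and let $p_f$ be the next turn. Put $\sigma=\sigma_{e+1}$, so that $\sigma_e=-\sigma$ if $e>0$. For $i=e+1,\ldots,f$, remove a $\sigma$-kernel $K_i$ from what remains of $X$. Let $X^*$ be the set that is left, and let $Y^*=Y\cup K_{e+1}\cup\cdots\cup K_f$. By \eqref{eq:rule}, the vertices of $K_i$ carry $P_{i-1}$ over $Y^*$, and the vertices of $X^*$ carry both $P_{f-1}$ and $P_f$ over $Y^*$.

Let $W$ be the set of vertices outside $Y^*\cup X^*$ that have no neighbour in $X^*$. A vertex $w\in W$ either carries $P_e$ over $Y$ or has a neighbour $u$ in some $K_i$. If $u$ is a $\sigma$-neighbour of $w$, then $w$ carries $P_i$ over $Y^*$. Otherwise $u$ is a $\sigma_e$-neighbour of $w$. Since $u$ carries $P_{e-1}$ over $Y$, the vertex $w$ then carries $P_e$ over $Y^*$.

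We may therefore apply Lemma~\ref{lem:run} to $Y^*$ and $W$, obtaining $Y'$ and $B$. There are no edges between $X^*$ and $B$, so $X^*\cup B$ is acyclic. Also $\chi(Y^*\cup Y')\leq 2e+2(f-e)$. Thus $Y^*\cup Y'$ and $X^*\cup B$ satisfy the statement for $f$.

Now let $p_e$ be the last turn, or let $e=0$ if $P$ is directed, and take $Y$ and $X$ as in the statement. By \eqref{eq:rule}, every vertex outside $Y\cup X$ carries $P_e$ or $P_{e+1}$ over $Y\cup X$. Apply Lemma~\ref{lem:run} with $f=\ell$ to $Y\cup X$ and its complement, obtaining $Y'$ and $B$. By \eqref{eq:rule} again, every vertex outside $S=Y\cup Y'\cup X\cup B$ carries $P$ over $S$. The sets $X$ and $B$ are acyclic, and $\chi(Y\cup Y')\leq 2\ell$.
\end{proof}

A \emph{path decomposition} of an oriented tree is a sequence $Q_1,\ldots,Q_p$ of rooted paths of positive length whose union is the tree, such that for $i>1$, the path $Q_i$ meets $Q_1\cup\cdots\cup Q_{i-1}$ exactly in its root. A tree with one vertex has the empty decomposition.

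\begin{proposition}\label{prop:glue}
Let $Q_1,\ldots,Q_p$ be a path decomposition of $T_0$, and let $G_p=G$. For $i=p,\ldots,1$, let $S_i\subseteq V(G_i)$ be a set over which every vertex of $G_{i-1}=G_i-S_i$ carries $Q_i$. If $G$ does not contain $T_0$, then $V(G)=S_1\cup\cdots\cup S_p$.
\end{proposition}

\begin{proof}
Otherwise, place the root of $Q_1$ at a vertex of $G_0$. By induction on $i$, the tree $Q_1\cup\cdots\cup Q_i$ can be embedded in $G_i$.
\end{proof}

From now on we assume that $s$ is sufficiently large. Burr's bound $q(s)\leq(s-1)^2$ covers the other values of $s$ once the constants are adjusted. We put
\[
d=2\lceil\log s\rceil.
\]

\begin{lemma}\label{lem:reduction}
Every oriented tree $T$ on $s$ vertices has a subtree $T_0$ with the following properties.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $T_0$ has a path decomposition into $p\leq\log s$ paths.
\item If $G$ does not contain $T$, then there is a set $V_0$ with $\chi(V_0)=\mathcal{O}(s)$ such that $G-V_0$ does not contain $T_0$ and its vertex set can be partitioned into $d$ acyclic sets.
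\end{enumerate}
\end{lemma}

\begin{proof}
Root $T$ arbitrarily. Let $T_0$ be the subtree formed by the vertices that have more than $s/\log s$ descendants, counting each vertex as its own descendant. The vertices of $T_0$ with no child in $T_0$ have disjoint sets of descendants, so there are fewer than $\log s$ of them. Joining these vertices one by one to the root gives (i).

Every vertex of $T$ is within distance $h=\lfloor s/\log s\rfloor$ of $T_0$. Add the missing vertices in order of their distance from $T_0$. At each distance, add first those that are out-neighbours of their parents and then the others. This gives trees $T_0\subseteq T_1\subseteq\cdots\subseteq T_{2h}=T$. Let $m_i=|V(T_i)|-|V(T_{i-1})|$ and $b_i=m_i+\lceil 3\log s\rceil+3$.

We claim that if a graph $G'$ does not contain $T_i$, then there is a set $S$ with $\chi(S)\leq 110b_i$ such that $G'-S$ does not contain $T_{i-1}$. By symmetry, assume that the new vertices of $T_i$ are out-neighbours of their parents. Let $O$ be the set of vertices of out-degree less than $s$ in $G'$. Apply Lemma~\ref{lem:bounded} to $G'[O]$ with $\Delta=s$, $a=1$ and $b=b_i$. By Proposition~\ref{prop:trivial}, the resulting set $S$ satisfies $\chi(S)\leq 2(4b_i+1)+100b_i\leq 110b_i$. Every vertex of $G'-S$ has at least $s$ out-neighbours in $G'$ or more than $b_i$ out-neighbours in $S$. So any copy of $T_{i-1}$ in $G'-S$ could be extended greedily to a copy of $T_i$ in $G'$. This proves the claim.

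Apply the claim for $i=2h,\ldots,1$. We obtain an induced subgraph of $G$ that does not contain $T_0$, and the deleted vertices have chromatic number at most
\[
110\sum_i b_i\leq 110\big(s+2h(3\log s+4)\big)=\mathcal{O}(s).
\]
By Lemma~\ref{lem:twosets} and Proposition~\ref{prop:glue}, the vertex set of this subgraph is the union of $2p\leq d$ acyclic sets and a set of chromatic number at most $2s$. Let $V_0$ consist of this last set and the deleted vertices.
\end{proof}

\subsection{Trees without long directed paths}

\linearthm*

\begin{proof}
Suppose that $G$ does not contain $T$. Take $T_0$, its path decomposition $Q_1,\ldots,Q_p$ and the set $V_0$ from Lemma~\ref{lem:reduction}. Let $A=(2d+1)\lambda$ and $L=dA$. An oriented path of length $A$ whose blocks have length at most $\lambda$ has at least $2d$ turns.

Let $\ell_i$ be the length of $Q_i$, and let $r_i=\lceil\ell_i/L\rceil$. Extend $Q_i$ at its last vertex by blocks of length $1$ until it has length $r_iL$. The extended path belongs to $\F(r_i,2d)$, and a vertex that carries it also carries $Q_i$. By Lemma~\ref{lem:pipeline} and Proposition~\ref{prop:glue},
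\[
\chi(G-V_0)\leq\sum_{i=1}^p(6r_i+2d)L\leq 6s+p(2d+6)L=\mathcal{O}(s+\lambda\log^4 s).
\]
As $\chi(V_0)=\mathcal{O}(s)$, the theorem follows.
\end{proof}

\subsection{Arbitrary oriented trees}

In general we need both Lemma~\ref{lem:window} and Lemma~\ref{lem:pipeline}. Each use of the latter wastes about $dL$ colors, so we must choose $L$ so that the tree does not force us to switch between the two lemmas too often.

\mainthm*

\begin{proof}
Put $b=\lceil 2\log s\rceil+5$. We shall prove that
\begin{equation}\label{eq:reduction}
q(s)=\mathcal{O}\Big(s\Big(1+\frac{\rho(4b)}{b}\Big)\Big).
\end{equation}
Since $\rho(4b)/b\leq 2^{\mathcal{O}(\log^* s)}$ by Theorem~\ref{thm:robust}, this implies the theorem.

Let $T$ be an oriented tree on $s$ vertices, and suppose that $G$ does not contain $T$. Take $T_0$, its path decomposition $Q_1,\ldots,Q_p$ and the set $V_0$ from Lemma~\ref{lem:reduction}. Let $G_0=G-V_0$. It suffices to bound $\chi(G_0)$. Put $A=2db$.
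\medskip

\noindent\textbf{Choosing $L$.}
Starting at its root, cut each $Q_i$ into \emph{cells} of length $A$, where the last cell may be shorter. Call a cell \emph{rich} if it has length $A$ and at least $2d$ turns. A \emph{gap} is a maximal subpath of some $Q_i$ made up of cells that are not rich.

Let $n(L)$ be the number of gaps of length greater than $L/4$. A gap of length $x$ contributes less than $8x$ to the sum of $L\,n(L)$ over all powers of two $L$. This sum is therefore less than $8s$. Since $dA=\mathcal{O}(\log^3 s)$, there are at least $\frac13\log s$ powers of two between $4dA$ and $\sqrt{s}$. We fix one of them, $L$, for which
\[
L\,n(L)\leq\frac{24s}{\log s}.
\]
Segments are defined with these values of $d$, $A$ and $L$.
\medskip

\noindent\textbf{Cutting the tree into pieces.}
Call a gap \emph{exceptional} if it is longer than $L/4$ or begins at the root of its path $Q_i$. Deleting the edges of the exceptional gaps from the paths $Q_i$ leaves at most $p+n(L)$ subpaths of positive length, and each of them begins with a rich cell.

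Consider one such subpath, of length $x$. The distance from the start of a rich cell to the start of the next one, or to the end of the subpath if there is no next one, is at most $A+L/4\leq L/2$. Cutting greedily at starts of rich cells, we split the subpath into $2d$-segments, all but the last of which are longer than $L/2$. Group these into at most $2x/(dL)+1$ \emph{turning pieces}, each consisting of at most $d$ consecutive segments. Every turning piece belongs to $\F(d,2d)$. The total number $\tau_1$ of turning pieces satisfies
\begin{equation}\label{eq:tau1}
\tau_1\,dL\leq 2s+\big(p+n(L)\big)dL\leq 2s+pd\sqrt{s}+\frac{24ds}{\log s}=\mathcal{O}(s).
\end{equation}

Next we cut the exceptional gaps into \emph{directed pieces}, which are directed paths of length at most $b$. A cell of length $A$ that is not rich has at most $2d$ blocks, so it needs at most $2d+A/b=4d$ pieces. Each of the at most $p$ shorter cells needs at most $A$ pieces. The total number $\tau_2$ of directed pieces therefore satisfies
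\begin{equation}\label{eq:tau2}
\tau_2\,b\leq\Big(4d\cdot\frac{s}{A}+pA\Big)b=2s+pAb=\mathcal{O}(s).
\end{equation}

List all the pieces in the order in which they occur along $Q_1,\ldots,Q_p$, and root each at its first vertex. This list is again a path decomposition of $T_0$.
\medskip

\noindent\textbf{Removing sets from the graph.}
We construct graphs $G_t=G_{t-1}-S_t$ for $t=1,\ldots,m$, using steps of three kinds.
\begin{itemize}[itemsep=0pt]
\item In a \emph{turning step}, $S_t$ is given by Lemma~\ref{lem:pipeline} for $G_{t-1}$ with $r=d$. Then $\chi(S_t)\leq 8dL$.
\item In a \emph{forward step}, $S_t$ and $N_t$ are given by Lemma~\ref{lem:window} for $G_{t-1}$ with $K=s$.
\item A \emph{backward step} is a forward step for the graph with all edges reversed.
\end{itemize}
Let $M=\lceil dL/b\rceil$ and
\[
R=\Big\lfloor 2\tau_1+\frac{\tau_2+2s/b}{M}\Big\rfloor+1.
\]
We choose the kinds of the steps so that, \emph{read from $t=m$ down to $t=1$}, they form $R$ rounds. Each round consists of a turning step followed by $M$ pairs, and each pair consists of a forward step and a backward step.
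\medskip

\noindent\textbf{Embedding the tree.}
We claim that $G_m$ is empty. Suppose not, and place the root of the first piece at a vertex of $G_m$. We read the steps $t=m,\ldots,1$ and try to embed the pieces in order. When we read step $t$, the set $H$ of vertices used so far lies in $G_t$, so it is disjoint from $S_t$. Let $v\in H$ be the image of the root of the next piece.

If the next piece is a turning piece and step $t$ is a turning step, then $v$ carries the piece over $S_t$, and we embed it.

Suppose that the next piece is directed, and that step $t$ is forward or backward according as the edges of the piece are. If $|H\cap N_t|\leq b$, we embed the piece in $G_{t-1}$ using Lemma~\ref{lem:window}(iii) with $F=H\setminus\{v\}$. Otherwise we say that step $t$ is \emph{spoiled}.

In all other cases we do nothing at step $t$.

Since $G_0$ does not contain $T_0$, some piece is never embedded. The set $H$ only grows and has at most $s$ vertices. By Proposition~\ref{prop:once}, the sets $N_t$ of the forward steps are pairwise disjoint, and so are those of the backward steps. Hence at most $2s/b$ steps are spoiled.

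A turning piece is embedded at the first turning step that is read after it becomes the next piece. So there are at most $2\tau_1$ rounds during which the next piece is at some moment a turning piece. In every other round, each of the $M$ pairs embeds a directed piece or contains a spoiled step. There are thus at most $(\tau_2+2s/b)/M$ other rounds. This contradicts the choice of $R$ and proves the claim.

It follows that $V(G_0)=S_1\cup\cdots\cup S_m$. As $M\leq 2dL/b$, the sets of one round can be colored with
\[
8dL+2M\big(3\rho(4b)+206b\big)=\mathcal{O}\Big(dL\Big(1+\frac{\rho(4b)}{b}\Big)\Big)
\]
colors. Finally, \eqref{eq:tau1} and \eqref{eq:tau2} give
\[
R\,dL\leq 2\tau_1\,dL+\tau_2\,b+2s+dL=\mathcal{O}(s).
\]
Therefore $\chi(G_0)=\mathcal{O}\big(s(1+\rho(4b)/b)\big)$. Together with $\chi(V_0)=\mathcal{O}(s)$, this proves \eqref{eq:reduction}.
\end{proof}

\begin{thebibliography}{10}

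\bibitem{Addario}
L.~Addario-Berry, F.~Havet, C.~Linhares Sales, B.~Reed and S.~Thomass\'e.
\newblock Oriented trees in digraphs.
\newblock \emph{Discrete Mathematics}, 313(8):967--974, 2013.

\bibitem{BCFM}
M.~Basavaraju, L.~S. Chandran, M.~C. Francis and K.~Murali.
\newblock Variants of the Gy\'arf\'as--Sumner conjecture: oriented trees and rainbow paths.
\newblock arXiv:2111.13115, 2021.

\bibitem{BGR}
S.~Bessy, D.~Gon\c{c}alves and A.~Reinald.
\newblock Oriented trees in $O(k\sqrt{k})$-chromatic digraphs, a subquadratic bound for Burr's conjecture.
\newblock arXiv:2402.19351, 2024.

\bibitem{Burr}
S.~A. Burr.
\newblock Subtrees of directed graphs and hypergraphs.
\newblock \emph{Congressus Numerantium}, 28:227--239, 1980.

\bibitem{EL}
P.~Erd\H{o}s and L.~Lov\'asz.
\newblock Problems and results on 3-chromatic hypergraphs and some related questions.
\newblock In \emph{Infinite and Finite Sets}, pages 609--627. North-Holland, 1975.

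\bibitem{FLC}
L.~Fan, J.~Lu and Y.~Chen.
\newblock A near-linear upper bound for Burr's conjecture.
\newblock arXiv:2609.18175, 2026.

\bibitem{KMO}
D.~K\"uhn, R.~Mycroft and D.~Osthus.
\newblock A proof of Sumner's universal tournament conjecture for large tournaments.
\newblock \emph{Proceedings of the London Mathematical Society}, 102(4):731--766, 2011.

\bibitem{LuChen}
J.~Lu and Y.~Chen.
\newblock Multicolour oriented and directed Ramsey numbers of oriented trees.
\newblock arXiv:2612.24614, 2026.

\bibitem{vNM}
J.~von Neumann and O.~Morgenstern.
\newblock \emph{Theory of Games and Economic Behavior}.
\newblock Princeton University Press, 1944.

\bibitem{Stein}
M.~Stein.
\newblock Oriented trees and paths in digraphs.
\newblock arXiv:2310.18719, 2023.

\end{thebibliography}

\end{document}
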